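# Petri Games with Two Environment Players: The Complexity of Synthesis with Causal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Petri game, the tokens of a net are players who learn each other's causal past whenever they synchronize. Finkbeiner and Olderog showed that safety games with one environment player and a bounded number of system players are EXPTIME-complete, and asked for the complexity with more environment players. We show that with two environment players the problem is 2EXPTIME-complete, and that it is hard already for a fixed number of system players. If the system must avoid bad markings instead of bad places, the problem is 3EXPTIME-complete for two environment players and 2EXPTIME-complete for one.

## 1 Introduction

Synthesis asks for an implementation that meets its specification whatever the environment does. In a distributed system, the answer depends on what each component knows when it has to act. Petri games, introduced by Finkbeiner and Olderog [7, 8], tie this knowledge to causality. Every token of a net plays for the system or for the environment, and it knows exactly its causal past. The system wins if it keeps all tokens away from certain bad places.

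Finkbeiner and Olderog proved that bounded Petri games with one environment player are EXPTIME-complete. Their algorithm delays each move of the environment until the system can do nothing more without it, and so obtains a game of complete information. They asked whether games with more environment players can be solved, and at what cost. The general problem has since been shown undecidable [13, 14]. The published decision procedures for several environment players allow only one system player [6], at most four players in total [14], or restricted concurrency [15].

To see what a second environment player changes, think of a control room with two inspectors, each responsible for one gate. An inspector walks to her gate, observes the environment, writes a report and returns. She is always sent out again before her colleague is back. Then nobody ever knows everything that has happened. Each report has to agree with the previous one and with the next one, and its author has seen neither. Delaying the environment does not make this a game of complete information.

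We determine the complexity of games with two environment players, for an arbitrary bounded number of system players and without restricting communication. We do so both for bad places and for the global safety condition of bad markings. In the table, each problem is complete for the class shown.

| environment players | bad places | bad markings |
|---|---|---|
| one | EXPTIME [7, 8] | **2EXPTIME** (upper bound in [5]) |
| two | **2EXPTIME** | **3EXPTIME** |

Our algorithm stalls one environment player and lets the system commit to its behaviour against all moves of the other. We call such a commitment a *sheet*. Sheets are infinite, but they can be cut down to finite objects, because only boundedly many tokens can be left behind for the stalled player. The lower bounds turn the two inspectors into a simulation of an alternating Turing machine.

Sections 2 and 3 define nets and games and split the moves of the environment into two chains. Section 4 summarizes the moves that the system makes on its own, and Section 5 shortens strategies by cut-offs. Section 6 gives the algorithm and Section 7 the lower bounds. Sections 8 and 9 discuss related work and conclude.

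## 2 Petri Nets

We consider finite place/transition nets $\mathcal N=(\mathcal P,\mathcal T,\mathcal F,\mathit{In})$ in which all multisets $\mathit{pre}(t)$ and $\mathit{post}(t)$ are nonempty. Branching processes are defined as usual [4, 7]. We call their places *conditions* and their transitions *events*, and write $\lambda$ for the labelling by nodes of $\mathcal N$. An event is determined by its label and its preset. We write $<$ for the causal order and say that $y$ is *after* $x$ if $x<y$. A *co-set* is a set of pairwise concurrent conditions.

A *configuration* is a causally closed, conflict-free, possibly infinite set $C$ of events. Its *cut*, $\mathit{cut}(C)$, is the co-set of conditions that are initial or produced by $C$ and are not consumed by $C$. The cuts of the finite configurations are the reachable markings of the branching process.

We write $[x]$ for the finite set of events $g\le x$, and $[X]=\bigcup_{x\in X}[x]$. If $C$ and $C\cup[g]$ are configurations and $g\notin C$, then every path from $C$ to $g$ passes through $\mathit{cut}(C)$. Hence
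$$[g]\cap C=\bigcup\,\{[x] : x\in \mathit{cut}(C),\ x<g\}. \tag{1}$$

## 3 Petri Games

A *Petri game* is a net whose places are partitioned into *system places* and *environment places*, together with a set of bad markings. This set is given either by a list of *bad places*, a marking being bad if it marks one of them, or by a Boolean circuit on the token counts. We refer to the second case as a game with *bad markings*.

Throughout, every reachable marking has at most $n$ tokens, of which at most two lie on environment places. Tokens may be created, be destroyed and change teams. The number $n$ is part of the input and written in unary; for a $k$-bounded net one may take $n=k|\mathcal P|$. We write $s$ for the size of the input and $\mathrm{poly}$ for $s^{O(1)}$.

A *winning strategy* is an initial branching process with four properties.

- **(W1) Safety.** No reachable marking is labelled by a bad marking.
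- **(W2) Determinism.** No reachable marking enables two events that share a system condition.
- **(W3) Deadlock avoidance.** A reachable marking enables an event whenever its label enables a transition.
- **(W4) Justified refusal.** If $X$ is a co-set with $\lambda[X]=\mathit{pre}(t)$ and no $t$-labelled event has preset $X$, then some system condition in $X$ is consumed by no $t$-labelled event.

This is the definition of the journal version [8], used also in [5, 6, 14]. The conference version [7], which is confined to one environment player, has a weaker condition in place of (W4).

**Plans.** A *prefix* is a branching process, starting from some marking, in which each system condition is decorated with a *commitment*. This is a set of transitions that includes the labels of all consumers of the condition.

An *instance* is a pair $(t,X)$, where $X$ is a co-set with $\lambda[X]=\mathit{pre}(t)$ and $t$ lies in the commitment of every system condition of $X$. Every event is an instance. An instance that is not an event is *missing*. Two instances are *concurrent* if their presets are disjoint and together form a co-set. An instance is *after* $g$ if one of its preconditions is.

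A prefix is *good* if the cut $K$ of every finite configuration satisfies the following:

- $\lambda[K]$ is not bad;
- no two instances in $K$ share a system condition;
- $K$ contains an instance if $\lambda[K]$ enables a transition.

These requirements depend only on the places and decorations of the conditions in $K$. A *plan* is a good prefix that starts from $\mathit{In}$ and has no missing instance.

**Lemma 3.1 (Plans).** *There is a winning strategy iff there is a plan.*

*Proof.* In a winning strategy, give each system condition the labels of its consumers as its commitment. By (W4) no instance is missing, and then (W1)–(W3) say that the prefix is good. Conversely, a plan satisfies (W4), because a pair $(t,X)$ that is not an event is not an instance. ∎

A *system* instance has only system conditions in its preset. All others are *environment* instances. The *history* $Y(x)$ of a node is the set of environment events in $[x]$. Two sets of events *clash* if their union contains two distinct events that consume the same environment condition.

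**Lemma 3.2 (Persistence).** *In a good prefix the following hold.*

*(a) The union of two configurations is a configuration unless they clash.*

*(b) Let $(t,X)$ be an instance and $C\supseteq[X]$ a configuration whose environment events all lie in $[X]$. Then $(t,X)$ is an event of $C$, or $X\subseteq \mathit{cut}(C)$.*

*Proof.* (a) Suppose that the union contains distinct events $g,h$ with a common precondition, and choose them with $|[g]|+|[h]|$ minimal. Then $[\mathit{pre}(g)]\cup[\mathit{pre}(h)]$ is a configuration whose cut contains both presets. By goodness, the common precondition is an environment condition.

(b) Suppose that $g\in C$ consumes a condition of $X$, and choose $g$ minimal. It lies outside $[X]$, so it is a system event. The cut of $[X]\cup[\mathit{pre}(g)]$ contains $X$ and $\mathit{pre}(g)$, so goodness gives $g=(t,X)$. ∎

The *closure* of a configuration or history $C$ is $\mathit{cl}(C)=\{g: Y(g)\subseteq C\}$. By (a) it is a configuration, possibly an infinite one.

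Although there are never more than two environment tokens, the net does not tell us which is which. The strategy can do so.

**Lemma 3.3 (Two Colours).** *The environment conditions of a plan can be coloured with $1$ and $2$ so that concurrent ones have different colours.*

*Proof.* Well-order these conditions so that $|Y(c)|$ is nondecreasing, and colour them in this order. The cut of $\mathit{cl}(Y(c))$ contains $c$ and at most one other environment condition $c^*$. We show that every earlier condition $d$ concurrent with $c$ has the colour of $c^*$, so that $c$ can take the other colour.

If $Y(d)\subseteq Y(c)$, then $d=c^*$. Otherwise $Y_0=Y(c)\cap Y(d)$ is a proper subset of both histories. A minimal event of $Y(d)\setminus Y_0$ consumes an environment condition with history in $Y_0$. This condition differs from $c$ and is not consumed in $Y(c)$, so it is $c^*$. Symmetrically, a minimal event of $Y(c)\setminus Y_0$ consumes an environment condition $a\ne d$ that has history in $Y_0$ and lies in the cut of $\mathit{cl}(Y(d))$.

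Thus $a$ is concurrent with $d$. It is also concurrent with $c^*$, because both lie in the cut of $\mathit{cl}(Y_0)$ and $Y(c)$ consumes only one of them. Both $a$ and $c^*$ precede $c$ in the order. Hence $d$ and $c^*$ both differ in colour from $a$. ∎

From now on colours are part of the decoration, and goodness also requires that no cut contain two environment conditions of the same colour. An environment instance is *primary* if it contains a condition of colour 1, and *secondary* otherwise.

Two instances that contain conditions of the same colour are never concurrent. Hence the primary events of a configuration form a chain, and so do the secondary ones. The *generation* $\gamma(g)$ of an event is the greatest primary event in $[g]$, or $\bot$ if there is none. The generation of a secondary instance $(t,X)$ is defined in the same way from $[X]$. The *parent* of a secondary event is the greatest secondary event strictly below it, if there is one.

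## 4 Blocks

Group the system events of a plan by their history. We call the resulting classes *blocks*. The *inputs* of a block are the conditions that it consumes but does not produce. Its *outputs* are those that it produces but does not consume, and its *internal* conditions are those that it does both to. A block may be infinite.

Let $Q$ be a block with history $Y$. Then $Q\subseteq \mathit{cl}(Y)$, and we have two basic facts.

- **(B1)** There is no path from an output of $Q$ to an input, and there are at most $n$ of each. An internal condition has only one consumer in the plan.
- **(B2)** Every system instance that consists of conditions of $Q$ is an event of $Q$.

For (B1), an event after an output has a history properly containing $Y$. The inputs lie in the cut of $\mathit{cl}(Y)\setminus Q$ and the outputs in that of $\mathit{cl}(Y)$. A consumer of an internal condition has a history containing $Y$, so by Lemma 3.2(a) it is not in conflict with the consumer in $Q$. For (B2), such an instance is an event of $\mathit{cl}(Y)$, and no event of $\mathit{cl}(Y)\setminus Q$ consumes a condition of $Q$.

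**Summaries.** A *piece* is a nonempty conflict-free prefix of system events that consumes all its initial conditions and has at most $n$ conditions in every cut. Blocks are pieces, and we use the same terms for both. The *summary* of a piece consists of its numbered and decorated inputs and outputs and of a set of triples $(I,O,M)$. There is one triple for each finite configuration of the piece:

- $I$ is the set of inputs that the configuration consumes;
- $O$ is the set of outputs that it produces;
- $M$ is the multiset of decorated places of the internal conditions in its cut.

There are $2^{\mathrm{poly}}$ possible triples, and hence at most $2^{2^{\mathrm{poly}}}$ summaries.

**Lemma 4.1 (Summaries).** *All summaries, with a finite or ultimately periodic piece for each, can be computed in doubly exponential time.*

*Proof.* Build a piece one event at a time, guessing the decorations and which new conditions are outputs. Keep as state the current cut and the triples of the part built so far. Refine each triple by recording which conditions of the current cut lie in the cut of its configuration. This state has exponential size and, together with the next event, determines the next state.

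The set of unrefined triples only grows. The summaries of finite pieces come from the reachable states in which only outputs remain. Those of infinite pieces come from the reachable cycles along which every condition of the current cut, other than an output, is consumed. Both can be found by searching the state graph. ∎

We fix one such piece for each summary and call it the *representative*.

**Descriptions.** A prefix made of finitely many environment events and pieces is *described* by a finite acyclic graph. Its entries are these events, the summaries of the pieces, and the decorated conditions that are not internal to a piece. All events of one piece must have the same history.

A piece may be listed with a set $O$ of its outputs, meaning that the events in $[O]$ have already occurred and are removed. This suffices to describe what remains after a configuration $[X]$ with $X$ a co-set of listed conditions, since $[X]$ meets each piece in the past of some of its outputs. A description *denotes* the prefix obtained by substituting the representatives. Isomorphic descriptions denote isomorphic prefixes.

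For bad places, exponentially many summaries suffice. The difficulty is determinism, which is a global requirement even in this case.

**Lemma 4.2 (Few Blocks).** *If a game with bad places has a plan, then it has one whose blocks have only $2^{\mathrm{poly}}$ different summaries.*

*Proof.* Shrink every commitment to the labels of the consumers; this changes no instance. By (B1), internal conditions now have singleton commitments. Call a condition *$t$-ready* if its place lies in $\mathit{pre}(t)$ and its commitment contains $t$. In every good prefix we have:

> $(*)$ No $t$-ready condition is concurrent with a $t$-labelled system event $g$ that has at least two preconditions.

Otherwise we could exchange it for a precondition of $g$ and obtain a second instance that shares a system condition with $g$.

In particular, if $|\mathit{pre}(t)|\ge2$, the $t$-events of a block form a chain. For each such $t$ that occurs in the block, *mark* the first $t$-event and a *late* one. The late event is the last $t$-event if there is one, and otherwise a $t$-event that lies below no output.

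The *skeleton* of the block consists of its inputs, its outputs, and its marked events with their preconditions. It records their labels, decorations, marks and causal order, and whether the block is finite. There are $2^{\mathrm{poly}}$ skeletons. Choose one block of the plan for each skeleton that occurs.

We replace all blocks, one at a time, by the chosen ones. Each finite configuration meets only finitely many blocks, and each instance is accounted for by one block or one environment event. So the limit is a plan if every step yields a plan. Consider therefore a plan $\sigma$ with a block $Q$ of history $Y$, and let $\sigma'$ arise by substituting a block $Q'$ with the same skeleton.

*Conflicts.* By (B2), the minimal events of $Q$ and of $Q'$ are the system instances among the inputs. So all events of $Q'$ have history $Y$ in $\sigma'$, and all other histories are unchanged. An outside event that consumes an input is in conflict with an event of $Q$ in $\sigma$, so its history clashes with $Y$. Thus in $\sigma'$, as in $\sigma$, two nodes are in conflict iff their histories clash. In particular $\sigma'$ is a prefix.

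Call a condition *visible* unless it is internal to the exchanged block and not a precondition of a marked event. The visible conditions of $\sigma$ and $\sigma'$ correspond to each other. The correspondence preserves causal order and conflict, and hence co-sets.

*No instance $(t,X)$ of $\sigma'$ is missing.* Suppose first that $X$ is visible. Then it corresponds to an event of $\sigma$. If this event lies outside $Q$, it is still present. If it lies in $Q$, then $(t,X)$ is an event of $Q'$ by (B2).

Suppose next that $X$ contains an invisible condition $z$. Its commitment is $\{t\}$, so it is consumed by an unmarked $t$-event $g$ of $Q'$. If $X$ consists of conditions of $Q'$, then (B2) applies again. Otherwise some $x\in X$ is not a condition of $Q'$, and $|\mathit{pre}(t)|\geq 2$. Let $g_0$ and $g_1$ be the first and the late $t$-event of $Q'$. By $(*)$ applied to $Q'$, the condition $z$ is after $g_0$. Since $x$ is concurrent with $z$, it is neither in conflict with $g_0$ nor before it. There are two cases.

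- If $x$ is not after $g_0$, it is concurrent with $g_0$.
- If $x$ is after $g_0$, it is after an output. Then it is neither before $g_1$ nor in conflict with it. It is not after $g$, being concurrent with $z$, so by the choice of $g_1$ it is not after $g_1$. Thus it is concurrent with $g_1$.

In both cases the same concurrency holds in $\sigma$, contradicting $(*)$.

*The prefix $\sigma'$ is good.* It contains no bad place, and its colouring is proper because environment conditions are visible. Two instances in a cut that share a system condition are conflicting events, so their histories clash. As their presets lie in one cut, the two events themselves share an environment condition. But then they violate determinism in $\sigma$.

Finally, let $C$ be a finite configuration whose cut contains no instance. If $C$ meets $Q'$, it contains $Y$. It then contains $\mathit{cl}(Y)$, since a minimal event of $\mathit{cl}(Y)\setminus C$ would be enabled. So $C$ contains all of $Q'$ or nothing of it, and in the first case $Q$ is finite too. In both cases $\sigma$ has a finite configuration with the same cut, and so this cut enables no transition. ∎

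## 5 Cut-offs

We now show that most secondary events of a plan can be omitted and later reconstructed.

The *surroundings* of a secondary instance $\iota=(t,X)$ are the prefix that starts at $\mathit{cut}([X])$ and consists of all events concurrent with $\iota$. Two secondary instances are *alike* if they have the same transition and some isomorphism of their surroundings maps preset to preset.

**Lemma 5.1 (Completion).** *Let $B$ be a good prefix starting from $\mathit{In}$. If every missing instance of $B$ is secondary and alike to an event of $B$, then $B$ extends to a plan.*

*Proof.* Let $\iota=(t,X)$ be missing and alike to the event $f'$. The events $g\ge f'$ consume only conditions that are after $f'$ or belong to the surroundings of $f'$. Copy all these events and attach the copies to the surroundings of $\iota$ by the given isomorphism. Let $B'$ be the resulting prefix and $f=\iota$ the copy of $f'$.

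An old event outside $[X]$ is either concurrent with $\iota$ or in conflict with $f$. So the part of $B'$ that can occur after the configuration $[f]$ is isomorphic to the part of $B$ that can occur after $[f']$. A configuration that does not contain $f$ is a configuration of $B$. Hence $B'$ is good.

The hypothesis of the lemma is preserved. If a new event were concurrent with an old secondary instance, then $\iota$ would be concurrent with that instance, which is impossible. So the surroundings of old secondary instances do not change. Every new missing instance is the copy of an old missing instance and has isomorphic surroundings.

Repeat the step in a fair order, so that every missing instance is eventually treated. The union of the resulting prefixes is a plan. ∎

Surroundings are infinite, so we need a finite test for being alike. Put $K(\iota)=\mathit{cut}(\mathit{cl}([X]))$. By Lemma 3.2(b), $X\subseteq K(\iota)$. The *frame* of $\iota$ is the prefix that starts at $\mathit{cut}([X])$ and has the events $\mathit{cl}([X])\setminus[X]$. All these events are concurrent with $\iota$.

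**Lemma 5.2 (Frames).** *Let $\iota,\iota'$ be secondary instances of the same transition in a good prefix, and let $A\subseteq K(\iota)\cap K(\iota')$ be disjoint from their presets. Suppose that*

*(i) an isomorphism of their frames maps preset to preset and fixes $A$ pointwise, and*

*(ii) no event concurrent with $\iota$ consumes a condition of $K(\iota)\setminus A$, and likewise for $\iota'$.*

*Then $\iota$ and $\iota'$ are alike.*

*Proof.* Let $G$ be the least set containing every event whose preconditions lie in $A$ or are produced by events of $G$. Since $A\subseteq K(\iota)\setminus X$, the events of $G$ are concurrent with $\iota$ and lie outside its frame.

Conversely, let $g$ be concurrent with $\iota$ and outside the frame. By Lemma 3.2(a), $[g]\cup \mathit{cl}([X])$ is a configuration. So the events of $[g]\setminus \mathit{cl}([X])$ consume only conditions of $K(\iota)$ and conditions that they produce themselves. They are concurrent with $\iota$, so (ii) gives $g\in G$.

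Thus the surroundings of $\iota$ are its frame followed by $G$, and the same holds for $\iota'$. Extend the isomorphism by the identity on $G$. ∎

For a secondary event $f$ of a plan, let $Z(f)$ be the set of conditions of $K(f)$ that are consumed by some event $g\ge f$ with $\gamma(g)=\gamma(f)$. Put $A(f)=K(f)\setminus Z(f)$. We think of $Z(f)$ as *reserved* for $f$ and of $A(f)$ as *abandoned*.

**Lemma 5.3 (Reservation).** *(a) No event concurrent with $f$ consumes a condition of $Z(f)$.*

*(b) If $f$ is the parent of $f_1$ and $\gamma(f_1)=\gamma(f)$, then $A(f)\subseteq A(f_1)$.*

*Proof.* (a) Suppose that $h$ is concurrent with $f$ and shares a precondition with an event $g\ge f$ of generation $\gamma(f)$. By Lemma 3.2(a), there are distinct events $g'\le g$ and $h'\le h$ that consume the same environment condition. Since $h$ is not in conflict with $f$, we have $g'\notin[f]$. All primary events of $[g]$ lie in $[f]$, so $g'$ is secondary and $g'>f$.

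The shared condition therefore has colour 2, and so $h'$ and $f$ are causally related. But $h'\ge f$ contradicts the concurrency of $h$ and $f$, and $h'<f$ puts $g'$ in conflict with itself.

(b) The environment events strictly below $f_1$ are those of $[f]$. So the closure that defines $K(f_1)$ extends the one that defines $K(f)$ by events $g\geq f$ of generation $\gamma(f)$. Neither these events nor the events $g\ge f_1$ of this generation consume a condition of $A(f)$. ∎

Call two secondary instances *equivalent* if they have the same transition and the same abandoned set $A$, and the descriptions of their frames are isomorphic by a map that sends preset to preset and fixes $A$ pointwise.

Let $e$ be a primary event of a prefix, or $e=\bot$ with $[\bot]=\emptyset$. The *sheet of $e$* starts at $\mathit{cut}([e])$. It consists of all events $g\notin[e]$ such that $[g]\cup[e]$ is a configuration with no primary event outside $[e]$.

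**Lemma 5.4 (Pruning).** *Let $\sigma$ be a plan whose blocks have at most $\kappa$ different summaries. One can drop some secondary events, together with everything after them, so that the remaining prefix $B$ has the following properties.*

*(a) Every missing instance of $B$ is equivalent, as an event of $\sigma$, to an event of $B$ of the same generation.*

*(b) Every sheet of $B$ has a description with at most $D=(\kappa 2^s)^{\mathrm{poly}}$ entries.*

*Proof.* A history is determined by its greatest primary and its greatest secondary event. For an event in the frame of $(t,X)$, equation (1) with $C=[X]$ leaves at most $n$ possibilities for each of the two. So a frame meets at most $n^2$ blocks. Consequently, the secondary events with a given abandoned set fall into at most $\Phi=(\kappa2^s)^{\mathrm{poly}}$ equivalence classes. Let $b=|\mathcal T|2^n$, a bound on the number of instances in a cut.

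Link each secondary event to its parent if the two have the same generation, and call the resulting trees *families*. The children of $f$ in its family are enabled at the cut of $\mathit{cl}([f])$, so there are at most $b$ of them.

Traverse each family breadth first, visiting the root and the children of kept events. Keep a visited event unless it is equivalent to an event kept earlier in the same family; otherwise drop it. Let $B$ consist of the events $g$ with no dropped event in $[g]$. The history of a member of a family consists of the history of the root and a path in the family. So if the preset of a dropped event lies in $B$, then all kept events of its family lie in $B$. This proves (a).

Let $m_j$ be the number of kept events $f$ of one family with $|A(f)|\le j$, and $m_{-1}=0$. By Lemma 5.3(b), each abandoned set of size at most $j$ that occurs among them occurs at the root or at a child of a kept event with a strictly smaller set. Hence
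$$m_j\le\Phi\,(1+b\,m_{j-1}).$$
So a family keeps at most $m=(2b\Phi)^{n+1}$ events.

Now consider the sheet of $e$ in $B$. By (1), its events have at most $n$ different generations. Its secondary events form a forest under the parent relation. By Lemma 3.2(b), this forest has at most $b$ roots, and each node has at most $b$ children. Generations are monotone along a branch, so a branch passes through at most $n$ families. The sheet therefore has
$$N\le\sum_{j=1}^n(bm)^j$$
secondary events. By (1) again, it meets at most $n(n+N)$ blocks. Each block and each event contributes at most $2n$ listed conditions. This proves (b). ∎

## 6 Deciding Petri Games

We reduce the Petri game to a safety game of complete information on a finite graph, the *sheet game*. It has a size parameter $D$.

A *position* is a description, with at most $D$ entries, of a good prefix that has no primary event and no missing system instance. In addition, every secondary instance $\iota$, missing or not, carries a set $Z(\iota)$ of listed conditions such that

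> **(R)** no instance concurrent with $\iota$ contains a condition of $Z(\iota)$.

A round is played as follows.

1. Player 1 picks a primary instance $e$ of the position.
2. Player 0 decorates the postconditions of $e$. The new position starts at $\mathit{cut}([e])$ and inherits the events concurrent with $e$. The secondary instances concurrent with $e$ keep their sets $Z$, restricted to the remaining conditions. Player 0 extends this to a position by adding pieces and secondary events. All events that she adds must be after $e$.
3. For each secondary instance $\iota=(t,X)$ after $e$, her choice must satisfy $X\subseteq Z(\iota)\subseteq K(\iota)$. Put $A(\iota)=K(\iota)\setminus Z(\iota)$. If $\iota$ is missing, she must name an equivalent event after $e$.

The game opens with Player 0 decorating $\mathit{In}$ and choosing a position as in steps 2 and 3, with $e=\bot$ and every node counting as after $\bot$. Player 0 loses if she cannot move, and wins all other plays.

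**Lemma 6.1 (Legal Moves).** *Whether a move is legal can be decided in space polynomial in the lengths of the descriptions and in $2^{\mathrm{poly}}$. The answer does not depend on which pieces are substituted for the summaries.*

*Proof.* The presets of the minimal events of a piece are the minimal nonempty first components of its triples. So we can compute histories, and check that each added piece has a single history and lies after $e$. Every closure is then a union of listed events and whole pieces. We check that these unions are conflict-free and that the listed events are distinct instances. This makes the denoted net a prefix.

A finite configuration amounts to a set of listed events and one triple for each piece, such that every listed condition that is consumed is available and is consumed only once. For a piece listed with a set $O$, only triples that produce $O$ are admitted. The decorated cut can be read off from such a choice. By enumerating the choices we decide goodness, as well as causality, conflict and concurrency between listed conditions. We also decide whether a listed condition can be consumed while a given preset stays in the cut.

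By Lemma 3.2(b), all missing instances and all environment instances lie in cuts of closures. These cuts consist of listed conditions, so the instances can be enumerated. This settles (R) and the absence of missing system instances. Equivalence is a property of descriptions. ∎

**Lemma 6.2 (Reduction to the Sheet Game).** *If Player 0 wins the sheet game for some $D$, then there is a plan. If there is a plan whose blocks have at most $\kappa$ summaries, then she wins for the $D$ of Lemma 5.4.*

*Proof.* For the second claim, Player 0 plays the descriptions of the sheets of the pruned prefix $B$, with the sets $Z$ of Lemma 5.3. All primary and system instances of $B$ are events of $B$. Every instance of $B$ is an event of the plan, so (R) follows from Lemma 5.3(a). Rule 3 and the size bound follow from Lemma 5.4. By Lemma 6.1, it does not matter that the blocks are replaced by representatives.

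For the first claim, fix a winning strategy of Player 0. Let $B$ consist of the events picked by Player 1 or added by Player 0 in all conforming plays, where plays share the events of their common initial part. The events added in answer to $e$ have generation $e$.

Distinct primary instances of a position are not concurrent, so they become conflicting events of $B$. Hence the primary events of a finite configuration $C$ of $B$ are the moves of a single play. Let $e$ be the last of them. An event of $C\setminus[e]$ is concurrent with every move made since it was added, so it belongs to the position reached after $e$. Thus this position denotes the sheet of $e$ in $B$.

It follows that $B$ is a good prefix. Each instance $(t,X)$ of $B$ occurs in the position reached after the last primary event of $[X]$. So no system instance and no primary instance is missing. For each missing instance $\iota=(t,X)$, Player 0 has named an equivalent event $f$. The frames of $\iota$ and $f$ are the same in $B$ as in that position, which gives hypothesis (i) of Lemma 5.2.

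For hypothesis (ii), let $g$ be an event of $B$ concurrent with $\iota$. Let $e'$ be the last primary event of $[\mathit{pre}(g)]\cup[X]$. The instance $\iota$ is concurrent with all moves after $\gamma(\iota)$ up to and including $e'$. So $\iota$ and $g$ are concurrent instances of the position reached after $e'$, and by (R) the event $g$ consumes no condition of $Z(\iota)$. The same argument applies to $f$.

Hence $\iota$ and $f$ are alike, and Lemma 5.1 extends $B$ to a plan. ∎

**Theorem 6.3 (Upper Bounds).** *For bounded Petri games with at most two environment players, the existence of a winning strategy is decidable in doubly exponential time for bad places, and in triply exponential time for bad markings. A finite description of a winning strategy can be computed within the same bounds.*

*Proof.* Each entry of a position has length $2^{\mathrm{poly}}$. By Lemmas 4.1 and 6.1, the sheet game can be constructed and solved in time $2^{D^{O(1)}2^{\mathrm{poly}}}$.

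For bad places, Lemma 4.2 gives $\kappa=2^{\mathrm{poly}}$, so $D=2^{\mathrm{poly}}$ suffices. For bad markings, $\kappa\le2^{2^{\mathrm{poly}}}$, so $D=2^{2^{\mathrm{poly}}}$ suffices. Lemmas 3.1, 3.3 and 6.2 show that the answer is correct.

A positional winning strategy of Player 0 and the representatives together determine the prefix $B$ and the isomorphisms by which Lemma 5.1 completes it. They form the finite description. ∎

With one environment player we can use colour 1 throughout. There are then no secondary events and $D$ is polynomial. This recovers the 2EXPTIME upper bound of [5] for bad markings.

## 7 Lower Bounds

**Machines.** We use alternating Turing machines that start on an empty cyclic tape of $2^\ell$ cells, with the head on cell 0. Step $j$ is governed by a universal bit $u_j$, followed by an existential bit $v_j$. The question is whether the existential player can avoid the rejecting state forever. Alternating space $S$ equals deterministic time $2^{O(S)}$ [3]. So this question is 2EXPTIME-hard for $\ell$ in unary and 3EXPTIME-hard for $\ell$ in binary.

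Let $c_j$ be the $j$-th configuration of the machine, with the state written into the cell under the head. The *window* $w_j(i)$ maps $d\in\{-1,0,1\}$ to $c_j(i+d)$. There is a table $\delta$ with $c_j(i)=\delta(u_j,v_j,w_{j-1}(i))$.

**Programs.** We present the games as programs with a fixed number of sequential *threads*. The program counter of a thread is a system token. Each Boolean register is a system token that moves between two places.

- Testing or setting a register, and forking or joining a thread, are joint transitions of the two tokens concerned.
- A thread *chooses* a bit through two transitions that leave the same place, and *fails* by moving to a bad place.
- An environment player moves on its own from a home place to one of two places that stand for 0 and 1. A thread *reads* this bit by a joint transition that sends the player home.

The resulting nets are safe and have polynomial size.

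In our programs, each register and each environment player is accessible to only one thread at a time. One thread, the *master*, runs forever. All others terminate and are eventually joined. If the system resolves the choices and allows all other transitions, it is deterministic and avoids deadlocks. Conversely, a winning strategy never blocks a thread by a refusal, because the master would then stop as well and the play would end in a deadlock. So winning means making each choice as a function of the environment bits in its causal past, in such a way that no bad marking is reached.

In round $j=0,1,2,\dots$ the master does the following, omitting steps that involve a negative index.

1. Join job $j-2$.
2. Check jobs $j-3$ and $j-2$ against each other.
3. Read $u_j$ from environment player $j \bmod 2$, and choose $v_j$.
4. Fork job $j$, handing over $u_j$, $v_j$ and environment player $j\bmod 2$.

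Job $j$ runs on a thread reserved for the residue $j\bmod 6$. It reads an $\ell$-bit *address* $i_j$ and chooses an *answer* $y_j$, which is meant to be $w_j(i_j)$. It fails if the answer contains the rejecting state. Job 0 computes its answer instead of choosing it; for this it only needs to recognize the addresses $-1,0,1$ while reading. The check of jobs $j-1$ and $j$ fails unless, for all $d\in\{-1,0,1\}$,
$$i_{j-1}=i_j+d\ \Longrightarrow\ y_j(d)=\delta(u_j,v_j,y_{j-1}). \tag{C}$$
The jobs are the inspectors of the introduction: job $j$ is concurrent with jobs $j-1$ and $j+1$.

**Lemma 7.1 (Bad Places).** *Games with bad places and two environment players are 2EXPTIME-hard.*

*Proof.* Take $\ell$ in unary and store addresses in registers. If the existential player wins, the master follows her strategy and all jobs answer truthfully.

Conversely, fix a winning strategy of the system and a sequence $u_0,u_1,\dots$. The choice $v_j$ depends only on $u_0,\dots,u_j$ and $i_0,\dots,i_{j-2}$. The answer $y_j$ depends on these and on $i_j$. Let $v_j$ and $r_j(i)$ denote their values when $i_0=\dots=i_{j-2}=0$ and $i_j=i$. These bits $v_j$ define a strategy of the existential player.

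We show by induction that $r_j=w_j$ for the resulting computation. This holds for $j=0$. Given $i$ and $d$, consider a play with $i_j=i$, $i_{j-1}=i+d$, and all earlier addresses $0$. In it, $y_{j-1}=r_{j-1}(i+d)$ and $y_j=r_j(i)$. So (C) yields
$$r_j(i)(d)=\delta(u_j,v_j,w_{j-1}(i+d))=c_j(i+d).$$
No job fails, so the computation never rejects. ∎

**Lemma 7.2 (Bad Markings).** *Games with bad markings are 2EXPTIME-hard for one environment player and 3EXPTIME-hard for two.*

*Proof.* *One environment player.* Take $\ell$ in unary. The master reads all bits $u_j$ from the single environment player and omits step 2. A job reads nothing. It counts through all addresses, produces an answer for each as before, and passes through a place *show* with address and answer in its registers. A marking is bad if a thread has failed, or if two consecutive jobs are at *show* with register contents that violate (C).

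Consecutive jobs are concurrent, so every pair of addresses is tested in some reachable marking. The induction of Lemma 7.1 applies, with $r_j(i)$ the answer that job $j$ shows for $i$. Truthful answers again avoid all bad markings.

*Two environment players.* Take $\ell$ in binary and return to the original program. An address no longer fits into the registers, but a bit position does. A job stores its address with the help of two further threads, which run *sweeps* in turn. For $r=0,\dots,\ell-1$, the job reads the address bit $\beta_r$, forks sweep $r$, and then joins sweep $r-1$.

Sweep $r$ counts through $k=0,\dots,r$ and *shows* a bit for each $k$. It chooses this bit if $k<r$, and shows $\beta_r$ if $k=r$. A marking is bad if the two sweeps of a job show different bits for the same $k$. Sweeps $r-1$ and $r$ are concurrent, so by induction sweep $r$ must show $\beta_0,\dots,\beta_r$. It can do so, since these bits lie in its causal past.

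The job does not join its last sweep. The master joins the last sweep of job $j$ at the end of step 2 of round $j+3$, after both checks that involve job $j$.

The master carries out (C) as follows. For each $d$ for which the conclusion is false, it has to refute the premise. It chooses a position $k$ and *claims* values for the bits $k$ and $k+1$ of both addresses. It fails unless these values contradict $i_{j-1}=i_j+d$. Such a position exists whenever the equation is false. This is clear for $d=0$. For $d=\pm1$, note that $x=y+1 \bmod 2^\ell$ holds iff
$$x_0\ne y_0\quad\text{and, for all }k<\ell-1,\quad x_{k+1}\ne y_{k+1}\iff (y_k=1\text{ and }x_k=0).$$

A marking is also bad if the master is claiming a value for bit $k$ of a job while the last sweep of that job shows the other value for $k$. This sweep is concurrent with the claim, so all claims must be true. The master can make true claims, since both addresses lie in its causal past.

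Thus the program enforces exactly (C). The environment bits in the causal past of $v_j$ and $y_j$ are the same as before, so the proof of Lemma 7.1 applies. ∎

The number of registers is not the source of the hardness for bad places. By justified refusal, a single token can store a word in its commitment.

**Lemma 7.3 (Few Players).** *Lemma 7.1 holds for safe games with 21 tokens.*

*Proof.* Use the last construction with $\ell$ in unary. The data of each thread now range over polynomially many values. We store them in the place of the program counter and pass them on at forks and joins.

Replace each sweep by a *keeper*, a token that waits on one place from its fork until its join. For each keeper thread and each position $k$, add an environment place $\mathit{ask}_k$ and two transitions $\mathit{probe}_{k,0}$ and $\mathit{probe}_{k,1}$. The transition $\mathit{probe}_{k,\beta}$ consumes the waiting keeper and the token on $\mathit{ask}_k$. It halts the keeper and puts the environment token on a place that reports $\beta$. A thread *probes* the keeper by sending the environment player it currently holds to $\mathit{ask}_k$ and collecting it with the report.

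An environment token cannot refuse a transition. So if a probe at $k$ can occur, determinism and deadlock avoidance force the keeper to commit to exactly one of the two transitions. The reported bit is therefore fixed when the keeper is forked, regardless of who probes it and why.

The bad markings, together with the rule for $k=r$, enforced three kinds of assertion:

- keeper $r$ holds $\beta_r$ at position $r$;
- keepers $r-1$ and $r$ agree at each position $k<r$;
- the claims of the master are true.

We enforce them by challenges instead. A job, after forking keeper $r$, and the master, after making a claim, read from their environment player whether it challenges one of the current assertions, and which one. If it does, the thread performs the one or two probes needed. It fails if the assertion is false, and halts otherwise. After such a halt the other threads run until the net enables no transition, which is not a deadlock.

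The truthful strategy still wins. Under any winning strategy, all assertions are true in plays without a challenge, since each of them could have been challenged. So the proof of Lemma 7.1 applies to those plays. The tokens are the master, six jobs, twelve keepers and two environment players. ∎

Together with Theorem 6.3 and the upper bound for one environment player, these lemmas give our main result.

**Theorem 7.4 (Game Solving).** *For bounded Petri games with at most two environment players, deciding whether the system has a winning strategy is 2EXPTIME-complete for bad places and 3EXPTIME-complete for bad markings. The first problem is 2EXPTIME-hard already for safe games with a fixed number of players. With one environment player and bad markings, the problem is 2EXPTIME-complete.*

## 8 Related Work

The closest work is that of Finkbeiner and Olderog [7, 8]. Commitments, and the idea of letting the system progress maximally before the environment moves, are theirs. Our closures play the role of their mcuts, and infinite blocks that of their type-2 places. Finkbeiner, Gieseking, Hecking-Harbusch and Olderog [5] extended the result to bad markings, with a 2EXPTIME upper bound. Our summaries serve the same purpose as their backward moves, and Lemma 7.2 shows that their bound is optimal when the bad markings are given by a circuit.

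For several environment players, Finkbeiner and Gölz [6] settle the case of one system player. Hannibal and Olderog [15] treat games in which the players communicate repeatedly. Hannibal [14] decides games with at most four players. Gimbert [13] proved undecidability for asynchronous automata with six processes. This transfers to Petri games by the translation of Beutner, Finkbeiner and Hecking-Harbusch [2], and Hannibal [14] gives a direct proof for a local safety condition.

For asynchronous automata with causal memory, decidability is known for series-parallel systems [10], connectedly communicating processes [17], tree and tree-like architectures [11, 16], and decomposable games [12]. These classes restrict the communication, whereas we restrict only the number of simultaneous environment tokens. Adsul and Jain [1] obtain tight bounds for global safety in a related model with one decision-making process.

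Several of our tools have precedents. Cut-off events go back to McMillan [18]. Copying one part of a strategy onto another, and letting one process announce the behaviour of another, are used in [11, 12]. Forcing a team to hold an exponentially large table by questioning its members separately is the technique of Peterson and Reif [19] and of multi-prover proofs [9]. Section 7 chains such questionings in time.

## 9 Conclusions

A second environment player raises the complexity of bounded Petri games by exactly one exponential. So does the step from bad places to bad markings, and the two effects add up. This answers the complexity question of [7] for two independent sources of information.

Our argument does not extend to a third environment player, since it needs the moves concurrent with a stalled player to form a tree. Some restriction is unavoidable by [13, 14]. Two further questions are left open here. We compute a finite description of a winning strategy, but we have not determined how much memory local controllers need to implement it. And our lower bounds for bad markings use a circuit to specify them; we do not know whether they persist when the bad markings are listed explicitly.
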